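# A Short Proof of the Model-Checking Theorem for Parikh Automata over Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha, Jecker, Lehtinen, and Zimmermann proved that model checking against Parikh automata over infinite words is decidable for deterministic safety and co-Büchi automata, and undecidable for all their other classes. We give a short, direct proof. A single reduction from the halting problem yields every undecidable case, with fixed specifications of one or two states. A single test on a product graph yields both decidable cases.

We also correct the complexity of the decidable cases. They are coNP-complete when the complement of the semilinear constraint is part of the input. When only the constraint is given, as in the original statement, they are $\Pi_2^P$-complete.

## 1 Introduction

A Parikh automaton, in the sense of Klaedtke and Rueß [12], adds up vectors along a run and compares the sum with a semilinear set. It can therefore express counting properties that are not regular, and yet its nonemptiness problem is in NP [5]. Guha, Jecker, Lehtinen, and Zimmermann [9] carried the model over to infinite words, with reachability, safety, Büchi, and co-Büchi acceptance. Their principal result [9, Section 6.3] determines which of these automata can serve as specifications for finite-state systems. Grobler, Sabellek, and Siebertz [7] and Grobler and Siebertz [8] quote this theorem and treat further acceptance conditions. We know of no proof other than the original one.

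That proof reaches model checking by way of nonemptiness and universality. It uses complementation of deterministic automata, closure under union, and a normal form for counter machines. Its four undecidability results come from four reductions, which start from three different problems: termination of two-counter machines, their termination from every configuration [1], and universality of Parikh automata over finite words [12].

Here, one reduction from ordinary termination replaces all of this. We put the machine into the transition system, so that the specification only has to inspect four numbers. The difficult case is Büchi acceptance, because a counterexample may cheat finitely often. We make such cheating useless by restarting the simulation again and again with a growing supply of fuel. The same system then settles the other three cases. As the specifications do not depend on the machine, the conclusion is stronger than the original one.

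Several ideas are borrowed. Restarting with a growing time bound is the method behind the mortality results of Hooper [10] and of Blondel et al. [1]. We prove what we need of it in a few lines. Freezing the counters to record an error is taken from [9]. So is the use of Dickson's Lemma in the decidable cases, where our simplification is only to apply it directly, without building intermediate automata.

One part of the original statement has to be amended. In [9], semilinear sets are given by generators and the decidable cases are said to be coNP-complete. The proof complements a semilinear set without accounting for the cost, and the coNP bound fails for this encoding unless NP = coNP (Remark 1). We prove coNP-completeness when the complement is supplied, which is what the original argument supports, and $\Pi_2^P$-completeness otherwise. Grobler and Siebertz [8] found the same two complexities for deterministic strong reset automata. Only the new $\Pi_2^P$ upper bound relies on the appendix.

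## 2 Definitions

**Semilinear Sets.** For a finite set $P\subseteq\mathbb N^d$, let $P^\oplus$ be the set of linear combinations of $P$ with coefficients in $\mathbb N=\{0,1,\dots\}$. A set $b+P^\oplus$ with $b\in\mathbb N^d$ is *linear*, with *generators* $b$ and $P$. A finite union of linear sets is *semilinear*. All numbers are written in binary. We use the following standard facts.

**Proposition 1.**

1. *The semilinear sets are effectively the sets definable in Presburger arithmetic. In particular, their complements are effectively semilinear* [6].
2. *Every infinite sequence $c_0,c_1,\dots$ in $\mathbb N^k$ has indices $i<j$ with $c_i\le c_j$ componentwise* [4].
3. *Solvability over $\mathbb N$ of systems of linear equations and inequalities is in NP. Deciding whether $t\in P^\oplus$, for $t\ge1$ and finite $P\subseteq\mathbb N$, is NP-hard* [14, Chapters 17 and 18].

**Parikh Automata.** A Parikh automaton $(\mathcal A,C)$ consists of a semilinear set $C\subseteq\mathbb N^d$ and a finite automaton $\mathcal A$ with one initial state, each of whose transitions carries a letter and a *weight* in $\mathbb N^d$. It is *deterministic* if each state has at most one outgoing transition per letter. The weight of a finite run is the sum of the weights of its transitions. A finite run, possibly empty, is *good* if it ends in an accepting state and its weight is in $C$.

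An infinite word is accepted if it has a run from the initial state in which

- some prefix is good (reachability, RPA),
- all prefixes are good (safety, SPA),
- infinitely many prefixes are good (Büchi, BPA), or
- all but finitely many prefixes are good (co-Büchi, CPA).

These are the synchronous conditions of [9]. In the asynchronous variants of RPA and BPA, the requirements on the state and on the weight may be met by different prefixes. The variants coincide when all states are accepting.

**Transition Systems.** A transition system $\mathcal T$ is a finite directed graph with an initial vertex and a letter on each edge. Its *traces* are the labels of the infinite paths from the initial vertex. It *satisfies* $(\mathcal A,C)$ if all its traces are accepted. *Model checking* is the problem of deciding this.

## 3 Model Checking

In this section, we state the theorem and prove first its positive and then its negative part.

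**Theorem 1.** *Model checking is decidable for*

1. *deterministic SPA, and*
2. *deterministic CPA.*

*Both problems are coNP-complete if the input includes generators of $\mathbb N^d\setminus C$, and $\Pi_2^P$-complete if it includes only generators of $C$. Model checking is undecidable, even for a fixed specification, for*

3. *deterministic RPA,*
4. *SPA,*
5. *deterministic BPA, and*
6. *CPA.*

*Items 3 and 5 hold for both synchronous and asynchronous acceptance.*

### 3.1 Decidability

We show that a violation is always witnessed by a path in the safety case, and by a path followed by a loop in the co-Büchi case.

*Proof of Theorem 1, Items 1 and 2.* Remove from $\mathcal T$ every vertex from which no infinite path starts. If the initial vertex is removed, the answer is yes. Make $\mathcal A$ complete by adding a rejecting sink, and let $G$ be the product of $\mathcal T$ and $\mathcal A$, with the weights of $\mathcal A$.

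For a vertex $p$ of $G$, let $B_p=\mathbb N^d\setminus C$ if its state is accepting, and $B_p=\mathbb N^d$ otherwise. Call a path from the initial vertex to $p$ *bad* if its weight is in $B_p$. Every finite path of $G$ extends to an infinite one, and every trace has exactly one run. So a safety specification is violated if and only if some path is bad. A co-Büchi specification is violated if and only if some infinite path has infinitely many bad prefixes.

A *witness* consists of a vertex $p$ and a linear set $b+P^\oplus\subseteq B_p$ such that

- **(W1)** some path from the initial vertex to $p$ has weight in $b+P^\oplus$, and
- **(W2)** in the co-Büchi case, some nonempty path from $p$ to $p$ has weight in $P^\oplus$.

A witness proves a violation, since the path in (W1) is bad and remains bad after any number of repetitions of the loop in (W2).

Conversely, write each $B_p$ in any way as a finite union of linear sets. We claim that, if there is a violation, one of these sets gives a witness. For safety this is immediate. For co-Büchi, infinitely many prefixes of one path end in the same vertex $p$ and have weights in the same set $b+P^\oplus$. Choose a coefficient vector in $\mathbb N^P$ for each of these weights. By Proposition 1.2, the vector of some prefix is at most that of a longer one. The segment between the two prefixes satisfies (W2).

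Conditions (W1) and (W2) can be checked in NP by the usual flow argument. By Euler's theorem, a multiset of edges forms a path from $p$ to $p'$ exactly when its edges, together with $p$, form a weakly connected graph, and each vertex $r$ has out-degree minus in-degree equal to $[r=p]-[r=p']$. So we guess the set of edges used, nonempty for (W2), and check connectivity. The remaining conditions are linear in the multiplicities of these edges and the coefficients of $P$, so Proposition 1.3 applies.

*Upper bounds.* Given generators of $\mathbb N^d\setminus C$, guess $p$ and one of the linear sets of $B_p$, and check (W1) and (W2). Thus model checking is in coNP. By Proposition 1.1, it is also decidable when only $C$ is given.

For the sharper bound in that case, we use that $\mathbb N^d\setminus C$ is a finite union of linear sets, each of polynomial size (Lemma 2 in the appendix). Guess $p$ and a linear set of that size, and check (W1) and (W2). If the state of $p$ is accepting, also confirm with an NP oracle that the set does not meet $C$ (Proposition 1.3). Thus model checking is in $\Pi_2^P$.

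*Lower bounds.* Given a linear set $K=b+P^\oplus$, use vectors as letters and take the two-vertex system with traces $b\,(P\cup\{0\})^\omega$. Let $\mathcal A$ have a single, accepting state, and let each letter be its own weight. Every nonempty prefix of a trace has weight in $K$. Every element of $K$ is the weight of almost all prefixes of some trace ending in $0^\omega$. Hence, if $0\in K\cup C$, the system satisfies $(\mathcal A,C)$, under either acceptance condition, if and only if $K\subseteq C$.

Fix $C=\{(m,n)\mid m\ne n\}\cup\{(0,0)\}$, whose complement is $(1,1)+\{(1,1)\}^\oplus$. For $t\geq 1$ and finite $P\subseteq \mathbb N$, let $K=(0,t)+(P\times\{0\})^\oplus$. Then $K\subseteq C$ if and only if $t\notin P^\oplus$, which gives coNP-hardness.

Finally, $K=\mathbb N$ gives the universality problem for semilinear sets $C\subseteq\mathbb N$ presented by generators. This problem is $\Pi_2^P$-hard [3]. ∎

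**Remark 1.** Taking $K=\{t\}$ and $C=P^\oplus$ shows directly that both problems are NP-hard when only generators of $C$ are given. A coNP upper bound for that encoding would therefore imply NP = coNP.

### 3.2 Undecidability

A two-counter machine $\mathcal M$ has counters $x,y$ and finitely many lines, among them $\mathsf{start}$ and $\mathsf{stop}$. We view it as a graph on its lines. No edge leaves $\mathsf{stop}$. Every other line has, for some counter $c$, either one outgoing edge labeled $c^+$ (increment), or two outgoing edges labeled $c^-$ (decrement, enabled if $c>0$) and $c^?$ (enabled if $c=0$). It is undecidable whether $\mathcal M$ *terminates*, that is, reaches $\mathsf{stop}$ from $\mathsf{start}$ with $x=y=0$ [13].

We add two counters, $f$ for fuel and $s$ for spent fuel. The alphabet $\Sigma$ consists of a letter $\#$ and the pairs $(c,\delta)$ with $c\in\{x,y,f,s\}$ and $\delta\in\{\pm1,\pm\frac12\}$. The *value* of $c$ after a finite word is the sum of the numbers $\delta$ over its letters $(c,\delta)$. The word is *faulty* if one of its four values lies outside $\mathbb N\cup\{\frac12\}$. This depends only on how often each letter occurs.

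We write the counter operations as words:
$$c^+=(c,1),\qquad c^-=(c,-1),\qquad c^?=(c,\tfrac12)\,(c,-\tfrac12).$$
Suppose that $c$ has value $n\in\mathbb N$. Its value always stays in $\mathbb N\cup\{\frac12\}$ during $c^+$. It does so during $c^-$ exactly when $n>0$, and during $c^?$ exactly when $n=0$. So an operation causes a fault exactly when it is not enabled.

The *main vertices* of the system $\mathcal T_{\mathcal M}$ are the lines of $\mathcal M$ and a new initial vertex $\mathsf{reset}$. Its edges are listed below. An edge labeled by a word is subdivided into edges labeled by letters.

| Name | Edge | Label |
|---|---|---|
| step | $\ell\to\ell'$, for each edge $\ell\xrightarrow{o}\ell'$ of $\mathcal M$ | $f^-s^+o$ |
| abort | $\ell\to\mathsf{reset}$, for each line $\ell\ne\mathsf{stop}$ | $f^?$ |
| clear | three loops at $\mathsf{reset}$ | $x^-$, $\;y^-$, and $s^-f^+$ |
| restart | $\mathsf{reset}\to\mathsf{start}$ | $x^?y^?s^?f^+$ |
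| idle | a loop at $\mathsf{stop}$ | $\#$ |

Each trace either is $\#$-free or has the form $u\#^\omega$, where $u$ is the $\#$-free label of a path to $\mathsf{stop}$.

**Lemma 1.**

1. *If $\mathcal M$ terminates, then every $\#$-free trace has infinitely many faulty prefixes, and some trace $u\#^\omega$ has none.*
2. *If $\mathcal M$ does not terminate, then some $\#$-free trace has no faulty prefix, and for every trace $u\#^\omega$ the word $u$ has one.*

*Proof.* A *configuration* is a main vertex together with four values in $\mathbb N$. A *move* takes a step, abort, clear, or restart edge from a configuration without causing a fault. It ends in a configuration. We make three observations.

(a) *A configuration has a move if and only if its vertex is not $\mathsf{stop}$.* At any other line there is exactly one move: the abort if $f=0$, and the step taken by $\mathcal M$ if $f>0$. At $\mathsf{reset}$ we can restart if $x=y=s=0$, and clear otherwise.

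(b) *After a restart that ends with $f=n$, the moves follow the run of $\mathcal M$ from its beginning. They reach $\mathsf{stop}$ if $\mathcal M$ terminates within $n$ steps, and abort otherwise.* Indeed, a restart ends with $x=y=s=0$, and the subsequent moves are forced.

(c) *An infinite sequence of moves, from any configuration, contains restarts with arbitrarily large $n$.* Steps decrease $f$ and clear moves decrease $x+y+s$. So the sequence can stay forever neither among the lines nor at $\mathsf{reset}$, and it restarts infinitely often. Each restart increases $f+s$ and ends with $s=0$, while all other moves preserve $f+s$.

1.) By (b) and (c), no configuration has an infinite sequence of moves. By (a), some sequence therefore leads from the initial configuration to $\mathsf{stop}$. It yields a trace $u\#^\omega$ without faulty prefixes.

Now suppose that a $\#$-free trace has only finitely many faulty prefixes, and consider a visit of its path to a main vertex after all of them. The values there are integers in $\mathbb N\cup\{\frac12\}$, so they form a configuration. The rest of the path is an infinite sequence of moves, a contradiction.

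2.) By (b), no sequence of moves leads from the initial configuration to $\mathsf{stop}$. So the label of every path to $\mathsf{stop}$ has a faulty prefix. Moreover, by (a), the initial configuration has an infinite sequence of moves. Its label is the required $\#$-free trace. ∎

It remains to define two specifications that tell these cases apart.

*Proof of Theorem 1, Items 3 to 6.* Let $I\subseteq\mathbb N^\Sigma$ be the set of letter-count vectors of faulty words. Membership in $I$ does not depend on the coordinate $\#$. By Proposition 1.1, the sets
$$C_1=I\cup\{v\mid v_\#>0\}\qquad\text{and}\qquad C_2=I\cup\{v\mid v_\#=0\}$$
are semilinear. All states of the following automata are accepting.

3.) and 5.) Let $\mathcal A_1$ be the one-state deterministic automaton that counts letters: the weight of a letter $a$ is the unit vector $e_a$. A prefix is good for $(\mathcal A_1,C_1)$ exactly when it is faulty or contains $\#$. By Lemma 1, if $\mathcal M$ terminates, every trace has infinitely many good prefixes. Otherwise, some trace has none. So, under both reachability and Büchi acceptance, $\mathcal T_{\mathcal M}$ satisfies $(\mathcal A_1,C_1)$ if and only if $\mathcal M$ terminates.

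4.) and 6.) Obtain $\mathcal A_2$ from $\mathcal A_1$ by adding a second state, which can be entered from both states on every letter. The new transitions have weight $e_\#$ on $\#$ and weight $0$ on all other letters. Thus $\mathcal A_2$ always counts $\#$, and may stop counting the other letters at any time.

Every run prefix on a $\#$-free word is good for $(\mathcal A_2,C_2)$, so all $\#$-free traces are accepted. A run on $u\#^\omega$ counts, apart from $\#$, the letters of a freely chosen prefix $u'$ of $u$. Its prefixes containing $\#$ are all good if $u'$ is faulty, and none of them is good otherwise. So, under both safety and co-Büchi acceptance, $u\#^\omega$ is accepted exactly when $u$ has a faulty prefix. By Lemma 1, $\mathcal T_{\mathcal M}$ satisfies $(\mathcal A_2,C_2)$ if and only if $\mathcal M$ does not terminate. ∎

## 4 Conclusion

We have derived the model-checking theorem of Guha et al. from one product graph and one reduction, without any closure property of Parikh automata. Undecidability needs very little from the specification: for reachability and Büchi acceptance, one fixed semilinear condition on the letter counts of prefixes suffices. In the decidable cases, the complexity depends on whether the complement of the constraint is supplied. We have not tried to minimize the alphabet or the dimension of the fixed specifications.

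## References

[1] V. D. Blondel, O. Bournez, P. Koiran, C. H. Papadimitriou, and J. N. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. *Theoretical Computer Science* 255, 2001.

[2] D. Chistikov and C. Haase. The taming of the semi-linear set. *ICALP*, 2016.

[3] D. Chistikov and C. Haase. On the power of ordering in linear arithmetic theories. *ICALP*, 2020.

[4] L. E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. *American Journal of Mathematics* 35, 1913.

[5] D. Figueira and L. Libkin. Path logics for querying graphs: Combining expressiveness and efficiency. *LICS*, 2015.

[6] S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific Journal of Mathematics* 16, 1966.

[7] M. Grobler, L. Sabellek, and S. Siebertz. Parikh automata on finite and infinite words. arXiv:2307.07238.

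[8] M. Grobler and S. Siebertz. Deterministic Parikh automata on infinite words. arXiv:2401.14737.

[9] S. Guha, I. Jecker, K. Lehtinen, and M. Zimmermann. Parikh automata over infinite words. *FSTTCS*, 2022. arXiv:2207.07694.

[10] P. K. Hooper. The undecidability of the Turing machine immortality problem. *Journal of Symbolic Logic* 31, 1966.

[11] D. T. Huynh. A simple proof for the $\Sigma_2^p$ upper bound of the inequivalence problem for semilinear sets. *Elektronische Informationsverarbeitung und Kybernetik* 22, 1986.

[12] F. Klaedtke and H. Rueß. Monadic second-order logics with cardinalities. *ICALP*, 2003.

[13] M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.

[14] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.

## Appendix: Complements of Semilinear Sets

The following lemma is needed only for the $\Pi_2^P$ upper bound. Bounds of this kind, and the method of cutting space along the cones of a semilinear set, go back to Huynh [11] and to Chistikov and Haase [2]. We include a proof of the form we use.

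**Lemma 2.** *If $C\subseteq\mathbb N^d$ is given by generators of total size $n\ge d$, then $\mathbb N^d\setminus C$ is a finite union of linear sets, each with generators of total size polynomial in $n$.*

*Proof.* Call an object *small* if its encoding has length bounded by a polynomial in $n$, where the polynomial does not depend on $C$. By [14, Theorem 10.2], a polyhedron in $\mathbb R^d$ is defined by small integer inequalities if and only if it equals $\operatorname{conv}(U)+\operatorname{cone}(V)$ for finite sets $U,V$ of small rational vectors. The number of inequalities or vectors plays no role.

Let $C=L_1\cup\dots\cup L_m$ with each $L_j$ linear, and let $x\in\mathbb N^d\setminus C$. There are only finitely many small linear sets, so it suffices to find one that contains $x$ and avoids $C$.

*Pieces.* Let $L_j=a+P^\oplus$. By Cramer's rule, there is a small $H$ such that every linearly dependent subset of $P$ satisfies a nontrivial integer relation with coefficients of absolute value at most $H$. For a point of $L_j$, take its lexicographically least coefficient vector $\lambda\in\mathbb N^P$. The set $R=\{v\in P\mid\lambda_v\ge H\}$ is linearly independent, since otherwise adding or subtracting a relation would decrease $\lambda$.

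Absorbing the other terms into $a$, we write $L_j$ as a finite union of *pieces* $S=b+R^\oplus$, with $b$ small and $R\subseteq P$ linearly independent. By Cramer's rule again, each piece has a small integer $D_S\ge1$ such that $D_Sv\in R^\oplus$ for every integer vector $v\in\operatorname{cone}(R)$.

*A polyhedron around $x$.* For every piece, describe $b+\operatorname{cone}(R)$ by small integer inequalities. Keep each inequality $\alpha\cdot y\le\beta$ that $x$ satisfies, replace each other one by $\alpha\cdot y\ge\beta+1$, and add $y\ge0$. This defines a polyhedron $K\ni x$, and each set $b+\operatorname{cone}(R)$ either contains $K$ or is disjoint from it.

Write $K=\operatorname{conv}(U)+\operatorname{cone}(V)$ with small vectors, scaled so that $V\subseteq\mathbb N^d$. If a piece $S=b+R^\oplus$ meets $K$, then $K\subseteq b+\operatorname{cone}(R)$ and hence $V\subseteq\operatorname{cone}(R)$. For such a piece,
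$$x\in b+\operatorname{cone}(R)\qquad\text{and}\qquad D_Sv\in R^\oplus\ \text{ for all }v\in V.\tag{$*$}$$

*The linear set.* For each $L_j$ that meets $K$, choose one of its pieces that meets $K$. Let $D$ be the product of the numbers $D_S$ of the chosen pieces. It has at most $m$ factors, so it is small. By $(*)$, every $L_j$ that meets $K$ is closed under adding $Dv$ for $v\in V$.

By Carathéodory's theorem, $x=u+\sum_{i=1}^r\mu_iv_i$ with $u\in\operatorname{conv}(U)$, $v_i\in V$, real $\mu_i\ge0$, and $r\le d$. Put
$$x_0=x-\sum_{i=1}^r\lfloor\mu_i/D\rfloor Dv_i\qquad\text{and}\qquad N=x_0+\{Dv_1,\dots,Dv_r\}^\oplus .$$
The vector $x_0$ is integral and equals $u+\sum_i\mu_i'v_i$ with $0\le\mu_i'<D$. So $N$ is a small linear set with $x\in N\subseteq K$.

*Disjointness.* Suppose that $y\in N\cap L_j$. Let $E$ be the product of $D_S$ over all pieces, which need not be small. Both $N$ and $L_j$ are closed under adding the vectors $Dv_i$, so both contain
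$$z=y+(x-x_0)+(E-1)(y-x_0)=x+E(y-x_0).$$
Let $S=b+R^\oplus$ be a piece containing $z$. It meets $K$, so $E(y-x_0)\in R^\oplus$ by $(*)$. Hence $x-b=(z-b)-E(y-x_0)$ is an integer combination of $R$. By $(*)$, it is also a nonnegative real combination of $R$. As $R$ is linearly independent, the two combinations agree. Thus $x\in S\subseteq C$, a contradiction. ∎
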